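\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\title[Compartmental limit of random cube packing]{Compartmental limit of random cube packing and the solution of Itoh's problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubes of side $2$ are placed one at a time, uniformly at random and without overlaps, at integer positions in $[0,4]^d$, until no room is left. Itoh's problem asks for the expected number of cubes. Simulations from the 1980s suggested that the packing density decays like a power of $d$, while the known lower bound was $(3/4)^d$. We solve the problem asymptotically. The master equations of the process are compared with an infinite system that a product ansatz reduces to a compartmental model, and the error is shown to be polynomially small in $d$.

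It follows that the density is $(1+o(1))\Psi(\log_2\ln d)/\ln d$, both in mean and in probability, where $\Psi$ is an explicit nonconstant periodic function with mean $1/(2\ln 2)$. In particular, the conjectured power law is false.
\end{abstract}

\maketitle

\section{Introduction}

Random sequential packing is a basic model of irreversible deposition in chemistry, physics, probability and coding theory~\cite{Evans,Flory,IS}. Objects arrive at random positions, and each is kept if it does not overlap those kept earlier. In one dimension the final density is known exactly~\cite{Flory,Renyi}. In higher dimensions, most of what is known about its value comes from simulations.

To study the dependence on the dimension, Itoh and Ueda~\cite{IU} introduced in 1983 the simplest nontrivial packing of cubes. The box is $[0,4]^d$, and the admissible cubes are
\begin{equation}\label{eq:cubes}
c+[0,2]^d,\qquad c\in\{0,1,2\}^d.
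\end{equation}
At each step, a cube is chosen uniformly among those whose interior misses all the previous ones. If $M_d$ is the final number of cubes, then the mean {\em packing density} is
\[
\gamma_d:=2^{-d}\,\E[M_d].
\]
Finding $\E[M_d]$ is known as {\em Itoh's problem}~\cite{Poyarkov}.

Simulations up to dimension $11$ led to the conjectures that $\gamma_{d+1}/\gamma_d\to1$, and that $\gamma_d$ follows a power law $d^{-\alpha}$ with $\alpha>0$; see~\cite{IU,IS} and the monograph~\cite{DI}. To our knowledge, the best rigorous estimate is $\gamma_d\ge(3/4)^d$~\cite{DIP,Poyarkov}. Thus, even the exponential order of $\E[M_d]$ was unknown. The process is a random greedy matching in a hypergraph, and there has been much recent progress on such processes~\cite{BB,JK,Keevash}. Those results concern edges of one fixed size, however, whereas here the edges are nested and their sizes range from $1$ to $2^d$.

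Our formulation of the compartmental model follows the work of Fibich, Golan and Schochet~\cite{FGS} on the discrete Bass model. They consider the probabilities that sets of nodes are still untouched. These satisfy linear master equations, which they compare, by means of integrating factors, with an infinite system that an ansatz solves exactly. We apply such an ansatz to the probabilities that sets of corners of the box are still vacant. The comparison needs a new estimate, since the external influence that makes it a contraction in~\cite{FGS} has no counterpart here.

This paper contributes the following:
\begin{enumerate}
\item A proof that the packing process has a compartmental limit as $d\to\infty$, with a polynomial rate of convergence.
\item The asymptotic solution of Itoh's problem, and a law of large numbers for~$M_d$.
\item A proof that $\gamma_{d+1}/\gamma_d\to1$, and a disproof of the power law.
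\end{enumerate}

\section{Discrete packing model}\label{sec:model}

We first restate the model on the hypercube $V=\{0,1\}^d$. A {\em face} is a set $F=I_1\times\dots\times I_d$, where each $I_i$ is $\{0\}$, $\{0,1\}$ or $\{1\}$. Its set of {\em directions} is $\sigma(F):=\{i:I_i=\{0,1\}\}$, and its dimension is $\dim F:=|\sigma(F)|$. We associate with the cube~\eqref{eq:cubes} the face for which $I_i=\{0\},\{0,1\},\{1\}$ when $c_i=0,1,2$, respectively. Two cubes overlap exactly when their faces intersect.

Initially all the vertices are {\em vacant}. A face is vacant if all its vertices are. Each vacant face is placed at rate $1$, whereupon its vertices become covered. The placed faces, which we call {\em tiles}, appear as in Itoh's model, and they end up partitioning~$V$. The law of the process is invariant under permutations and reflections of the coordinates.

Let $o$ be the origin, and let $F_j$ be the face through $o$ with directions $1,\dots,j$. Let $T$ be the time at which $o$ is covered, $F^*$ its tile, and $J:=\dim F^*$. By symmetry,
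\begin{equation}\label{eq:gammaJ}
\gamma_d=\E[2^{-J}].
\end{equation}

For $\Omega\subset V$, let $X_\Omega(t)$ be the indicator that all the vertices of $\Omega$ are vacant at time $t$, and let $[S_\Omega]:=\E[X_\Omega]$. Summing over faces $G$, we define the {\em hazard rate} and the {\em accumulated hazard} of $\Omega$ by
\[
h_\Omega(t):=\sum_{G\cap\Omega\ne\emptyset}X_G(t),\qquad
\Lambda_\Omega(t):=\int_0^th_\Omega(s)\,ds .
\]
We write $v$ for $\{v\}$. Note that $\Lambda_\Omega\le\sum_{v\in\Omega}\Lambda_v$.

\begin{lemma}\label{lem:master}
The master equations of the packing process are
\begin{equation}\label{eq:master}
\frac{d}{dt}[S_\Omega]=-\sum_{G\cap\Omega\ne\emptyset}[S_{\Omega\cup G}],\qquad [S_\Omega](0)=1 .
\end{equation}
Moreover, let $\Omega(s)$ be a predictable random set, and let $Z(t)$ be the product of $\exp\int_0^th_{\Omega(s)}(s)\,ds$ and the indicator that at no time $s\le t$ a face meeting $\Omega(s)$ is placed. Then $Z$ is a martingale with mean $1$. In particular, for fixed $\Omega$,
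\begin{equation}\label{eq:factor}
\E\big[X_\Omega e^{\Lambda_\Omega}\big]=1,\qquad
\PP(X_\Omega=1,\ \Lambda_\Omega\ge\xi)\le e^{-\xi}.
\end{equation}
\end{lemma}
\begin{proof}
The placements of faces that meet $\Omega(s)$ form a counting process with intensity $h_{\Omega(s)}(s)\le3^d$. Since $X_\Omega X_G=X_{\Omega\cup G}$, this gives~\eqref{eq:master}. The process $Z$ is the stochastic exponential of minus the compensated counting process, and it is bounded on bounded time intervals.
\end{proof}

For the same reason, if $Y_F(t)$ are nonnegative predictable processes, then
\begin{equation}\label{eq:comp}
\E[Y_{F^*}(T)]=\sum_{F\ni o}\int_0^\infty\E[X_F(t)Y_F(t)]\,dt .
\end{equation}
Let $\Lambda^*:=\Lambda_o(T)=\Lambda_o(\infty)$. Taking $Y_F=\xi e^{-\xi\Lambda_o}$ gives $\xi\,\E[e^{-\xi\Lambda^*}]=1-\E[e^{-\xi\Lambda^*}]$ for $\xi>0$. Hence, $\Lambda^*$ is exponentially distributed with mean $1$.

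We also need two geometric facts. Let
\[
\Gamma_{v,i}(t):=\int_0^t\sum_{G\ni v,\ i\in\sigma(G)}X_G(s)\,ds
\]
be the part of $\Lambda_v(t)$ that is due to faces with direction $i$.

\begin{lemma}\label{lem:geom}
{\rm(a)} If the faces $F$ and $F'$ intersect, then every face that meets both of them meets $F\cap F'$. Consequently, $h_{F\cup F'}=h_F+h_{F'}-h_{F\cap F'}$.

{\rm(b)} For each vertex $v$ of a face $F$, let $R_v\subset\sigma(F)$ with $|R_v|\le r$. Then
\[
\Lambda_F\ge\Big(\frac34\Big)^r\sum_{v\in F}\Lambda_v-\sum_{v\in F}\ \sum_{i\in\sigma(F)\setminus R_v}\Gamma_{v,i}.
\]
\end{lemma}
\begin{proof}
Part (a) holds coordinate by coordinate, since three pairwise intersecting subsets of $\{0,1\}$ have a common element.

For (b), a face $G$ that meets $F$ does so in $2^{|\sigma(G)\cap\sigma(F)|}$ vertices. Hence,
\[
h_F=\sum_{v\in F}\sum_{G\ni v}X_G\,2^{-|\sigma(G)\cap\sigma(F)|}
\ge\sum_{v\in F}\sum_{G\ni v}X_G\Big(2^{-|\sigma(G)\cap R_v|}-|\sigma(G)\cap\sigma(F)\setminus R_v|\Big).
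\]
The faces through $v$ are indexed by the sets $\sigma\subset\{1,\dots,d\}$. Both $X_G$ and $2^{-|\sigma\cap R_v|}$ are decreasing functions of $\sigma$, and the average of the latter is $(3/4)^{|R_v|}$. By Harris' inequality~\cite{Harris}, two decreasing functions of a uniformly random subset have a nonnegative covariance. Therefore, $\sum_{G\ni v}X_G2^{-|\sigma(G)\cap R_v|}\ge(3/4)^rh_v$. Integrating in time gives~(b).
\end{proof}

\subsection{The discrete model and its compartmental counterpart}

Let
\begin{equation}\label{eq:aj}
p(t):=[S_o],\qquad\theta(t):=-\ln p(t),\qquad a_j(t):=\binom dj[S_{F_j}],\qquad A:=\sum_{j=0}^da_j .
\end{equation}
By~\eqref{eq:master}, $A=\E[h_o]=-\dot p\ge p$. Thus $\theta$ increases from $0$ to $\infty$, $\dot\theta=A/p$, and $\int_0^\infty A\,dt=1$. The variable $\theta(T)$ is exponential with mean $1$, and by~\eqref{eq:comp} the joint density of $(T,J)$ is $a_j(t)$.

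Suppose that in~\eqref{eq:master} we treat every face as if it met $\Omega$ in a single vertex. Then $[S_\Omega]$ is replaced by a function $u_n$ of $n=|\Omega|$ alone, and we obtain the infinite system
\[
\frac{d}{dt}u_n=-n\sum_{j=0}^d\binom dj u_{n+2^j-1},\qquad u_n(0)=1,\qquad n=1,2,\dots
\]
The ansatz $u_n=u^n$ turns all these equations into one, which is the first equation of the {\em compartmental model}
\begin{equation}\label{eq:compartmental}
\frac{du}{dt}=-B(u),\qquad\frac{df_j}{dt}=b_j(u),\qquad
b_j(u):=\binom dj u^{2^j},\qquad B:=\sum_{j=0}^db_j,
\end{equation}
with $u(0)=1$ and $f_j(0)=0$. Here $u$ is the fraction of vacant vertices, and $f_j$ is the fraction of vertices in $j$-dimensional tiles. Eliminating the time gives $f_j(\infty)=\int_0^1b_j(u)/B(u)\,du$, and so the compartmental packing density is
\begin{equation}\label{eq:gammacomp}
\gamma_d^{\rm comp}:=\int_0^1\frac{\sum_j2^{-j}\binom dj u^{2^j}}{\sum_j\binom dj u^{2^j}}\,du .
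\end{equation}
For the discrete model, the previous result is the following.

\begin{theorem}[\cite{DIP,Poyarkov}]
For every $d$, $\E[M_d]\ge(3/2)^d$.
\end{theorem}

\section{Compartmental limit}\label{sec:limit}

From now on, $b_j$ and $B$ are evaluated at $u=p(t)$, and $L:=\ln d$. The letter $C$ denotes absolute constants, $\eps>0$ is a fixed and sufficiently small absolute constant, and $d$ is large in terms of $\eps$. Define $t_0$ and $t_1$ by
\[
\theta(t_0)=d^{-\eps},\qquad\theta(t_1)=\eps^3L .
\]

\begin{theorem}\label{thm:limit}
There is an absolute constant $c>0$ such that for large $d$,
\begin{equation}\label{eq:TV}
\int_0^\infty\sum_{j=0}^d\Big|a_j-A\,\frac{b_j}{B}\Big|\,dt\le d^{-c}.
\end{equation}
Consequently, $\sum_j|\PP(J=j)-f_j(\infty)|\le d^{-c}$ and $|\gamma_d-\gamma_d^{\rm comp}|\le d^{-c}$.
\end{theorem}
\begin{proof}
The integrand is at most $2A$, and the integral of $A$ outside $[t_0,t_1]$ is at most $d^{-\eps}+d^{-\eps^3}$. The integrand is also at most
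\[
\sum_j|a_j-b_j|+|B-A|\le2\sum_j|a_j-b_j| .
\]
Lemma~\ref{lem:main} below shows that the integral of the last sum over $[t_0,t_1]$ is at most $d^{-0.03\eps}$. This proves~\eqref{eq:TV}. Since $\int a_j\,dt=\PP(J=j)$ and $\int Ab_j/B\,dt=f_j(\infty)$, the other claims follow from~\eqref{eq:gammaJ} and~\eqref{eq:gammacomp}.
\end{proof}

\subsection{Convergence and rate of convergence}

In the compartmental model, all the vacant vertices have accumulated the same hazard $\theta$. We measure the departure from this by
\[
D(t):=-\E[X_o\,y],\qquad\cE(t):=\frac{D(t)}{p(t)},\qquad y:=\Lambda_o(t)-\theta(t).
\]
By~\eqref{eq:factor}, $\E[X_oe^y]=p=\E[X_o]$. Therefore,
\begin{equation}\label{eq:Dpos}
D=\E\big[X_o(e^y-1-y)\big]\ge0 .
\end{equation}
Since $p\dot\theta=\E[h_o]$, differentiating the definition of $D$ gives
\begin{equation}\label{eq:Ddot}
\dot D=\E[h_o\,y]=\sum_{j=0}^d\binom dj\E[X_{F_j}\,y],\qquad D(0)=0 .
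\end{equation}

\begin{lemma}\label{lem:main}
We have $\cE(t)\le d^{-1.55\eps}$ for $t_0\le t\le t_1$, and
\[
\int_{t_0}^{t_1}\sum_{j=0}^d|a_j-b_j|\,dt\le d^{-0.03\eps}.
\]
\end{lemma}

The proof, which is given at the end of this section, rests on three estimates. The first shows that large tiles cover few vertices, and that $D(t_0)$ is much smaller than the trivial bound $\theta(t_0)$.

\begin{lemma}\label{lem:early}
We have $\E[J]\le CL$, and
\begin{equation}\label{eq:tail}
\PP(J\ge j)\le C(j+2)L\,(2/3)^j+C/d,\qquad j\ge0 .
\end{equation}
In addition, $D(t_0)\le d^{-1.58\eps}$.
\end{lemma}
\begin{proof}
Let $F=F_j$. By symmetry and Lemma~\ref{lem:geom}(b) with $R_v=\sigma(F)$,
\[
\E[X_F\Lambda_o]=2^{-j}\,\E\Big[X_F\sum_{v\in F}\Lambda_v\Big]\le(2/3)^j\,\E[X_F\Lambda_F].
\]
If $F$ is vacant at time $s$, then $\Lambda_F(s)\ge s$, because $F$ itself is counted in $h_F$. If also $\Lambda_F>4(j+2)L$, then $\Lambda_Fe^{-\Lambda_F}\le e^{-\Lambda_F/2}\le d^{-j-2}e^{-s/4}$. Hence, by~\eqref{eq:factor},
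\[
\E[X_F\Lambda_F](s)\le4(j+2)L\,[S_F](s)+d^{-j-2}e^{-s/4}.
\]
For $t\le\infty$, let $U=\{J=j,\ T\le t\}$. By~\eqref{eq:comp},
\begin{equation}\label{eq:LambdaU}
\E[\Lambda^*\one_U]\le(2/3)^j\big(4(j+2)L\,\PP(U)+4d^{-2}\big).
\end{equation}
The density of $\Lambda^*$ is at most $1$, so the left side is at least $\PP(U)^2/2$. Solving the quadratic inequality with $t=\infty$ yields
\[
\PP(J=j)\le8(j+2)L\,(2/3)^j+3d^{-1}(2/3)^{j/2},
\]
which gives~\eqref{eq:tail} and the bound on $\E[J]$.

Let $j_0:=\lfloor\log_2(d^\eps/2)\rfloor$. For $t\le t_0$ we have $[S_{F_{j_0}}]\ge1-2^{j_0}(1-p)\ge\frac12$. Therefore,
\[
\sum_{j<j_0}a_j\le2\binom d{j_0-1}\le\frac{CL}{d}\,a_{j_0},
\]
and so $\PP(J<j_0,\ T\le t_0)\le CL/d$. Also, $\PP(T\le t_0)\le d^{-\eps}$. By~\eqref{eq:Ddot} and~\eqref{eq:comp}, $D(t_0)\le\E[\Lambda^*\one_{T\le t_0}]$. Summing~\eqref{eq:LambdaU} over $j$, we get
\[
D(t_0)\le CL^2/d+CL^2(2/3)^{j_0}d^{-\eps}.
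\]
The last claim follows, since $\log_2(3/2)>0.584$.
\end{proof}

The second estimate says that the product ansatz is nearly a lower bound whenever $\cE$ is small.

\begin{lemma}\label{lem:lower}
Let $t\le t_1$, $j\le L$ and $k:=2^j$, and assume that $k\theta(t)\le4L$. Then at time~$t$,
\[
[S_{F_j}]\ge p^k\Big(1-3k^{3/2}\big(6\cE+d^{-1/3}\big)\Big).
\]
\end{lemma}
\begin{proof}
Throughout the proof $t$ is fixed, and $\theta=\theta(t)$. Let $\PP^o$ be the probability measure with density $X_o(t)e^{\Lambda_o(t)}$, and let $z:=\min(y,1)$. Note that $|z|\le L$. Put $g(y):=1-(1+y)e^{-y}$. Then $\E^o[e^{-y}]=1$ and $\E^o[g(y)]=\cE$. Since $g(0)=0$ and $g'(y)=ye^{-y}$, one checks that $z^2\le6g(y)$ and $z\le1-e^{-y}+3g(y)$ for all real~$y$. Hence,
\begin{equation}\label{eq:z}
\E^o[z]\le3\cE,\qquad\E^o[z^2]\le6\cE .
\end{equation}

For a $j$-dimensional face $F\ni o$, let $\tau_F$ be the minimum of $t$ and the first time at which either $\Lambda_F$ reaches $5L$, or $\Lambda_v$ reaches $\theta+1$ for some $v\in F$. Let
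\[
W_F:=X_F(\tau_F)\,e^{\Lambda_F(\tau_F)-\Lambda_o(\tau_F)},\qquad d\PP^F:=W_F\,d\PP^o .
\]
The density of $\PP^F$ with respect to $\PP$ is the martingale $Z(t)$ of Lemma~\ref{lem:master}, where $\Omega(s)=F$ for $s\le\tau_F$ and $\Omega(s)=\{o\}$ afterwards. Thus $\PP^F$ is a probability measure, and $\E^o[W_F]=1$.

We first transfer~\eqref{eq:z} to $\PP^F$. Let $F'\ni o$ be another $j$-dimensional face, and let $\tau=\min(\tau_F,\tau_{F'})$. Let $\Omega(s)$ be the union of $\{o\}$, of $F$ if $s\le\tau_F$, and of $F'$ if $s\le\tau_{F'}$. By Lemma~\ref{lem:geom}(a), the corresponding martingale satisfies
\[
\E^o[W_FW_{F'}]=\E\big[Z(t)\,e^{\Lambda_{F\cap F'}(\tau)-\Lambda_o(\tau)}\big].
\]
Let $r=\dim(F\cap F')$. The right side equals $1$ if $r=0$, and in general it is at most $\exp\min\{2^r(\theta+1),5L\}$. For a uniformly random $F'$, the probability that $r\ge m$ is at most $(j^2/d)^m$. Hence, the average $\overline W$ of $W_F$ over the $j$-dimensional faces through $o$ satisfies
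\[
\E^o\big[(\overline W-1)^2\big]\le\frac{L^2}{d}\,e^{64(\theta+1)}+\Big(\frac{L^2}{d}\Big)^7d^5\le d^{-0.9}.
\]
By symmetry, $\E^F[\phi(z)]=\E^o[\overline W\phi(z)]$ for every function $\phi$. Therefore, by~\eqref{eq:z} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:zF}
\E^F[z]\le\delta,\qquad\E^F[z^2]\le\delta,\qquad\delta:=6\cE+d^{-1/3}.
\end{equation}

Let $x:=\Lambda_F(\tau_F)-k\theta$, and let $H$ be the event that $\Lambda_v(\tau_F)=\theta+1$ for some $v\in F$. Outside $H$, either $\tau_F=t$ or $x\ge L\ge1$. Since $e^{-x}\ge1-x$,
\begin{equation}\label{eq:jensen}
p^{-k}[S_F]\ge\E^F\big[e^{-x}\one_{\tau_F=t}\big]\ge1-\PP^F(H)-\E^F[x\one_{H^c}].
\end{equation}
On the events determined by time $\tau_F$, the measure $\PP^F$ has the density $X_F(\tau_F)e^{\Lambda_F(\tau_F)}$. This density, $\tau_F$ and $H$ are invariant under the reflections in the directions of $F$, which act transitively on $F$. In addition, $x\le\sum_{v\in F}(\Lambda_v(\tau_F)-\theta)$ and $\Lambda_o(\tau_F)-\theta\le z$. Hence, by~\eqref{eq:zF},
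\[
\PP^F(H)\le k\,\PP^F(z=1)\le k\delta,
\]
and
\[
\E^F[x\one_{H^c}]\le k\,\E^F[z\one_{H^c}]\le k\Big(\E^F[z]+\sqrt{\E^F[z^2]\,\PP^F(H)}\Big)\le k\delta+k^{3/2}\delta .
\]
Substituting these bounds in~\eqref{eq:jensen} proves the lemma.
\end{proof}

The third estimate controls the overlaps that the compartmental model ignores. Let $j_1:=\lfloor5\eps L\rfloor$, so that $2^{j_1}\le d^{4\eps}$. We use the following terms, all of which refer to a given time $t$. A vertex $v$ is {\em overloaded} if $\Lambda_v>7\eps L$ or $\sum_i\Gamma_{v,i}>d^{7\eps}$. A direction $i$ is {\em popular} at $v$ if $\Gamma_{v,i}>d^{-7\eps}$. For a face $F$, let $r(F)$ be the maximum over $v\in F$ of the number of directions of $F$ that are popular at $v$, and let
\[
y_F:=\sum_{v\in F}\Lambda_v-|F|\,\theta .
\]
The face $F$ is of {\em type I} if $\dim F>j_1$ or if it contains an overloaded vertex. It is of {\em type II} if it is not of type I, $r(F)\ge1$, and $y_F\ge-2\eps L$. All other faces are {\em regular}.

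If $F$ is not of type I, we apply Lemma~\ref{lem:geom}(b) with $R_v$ the set of its directions that are popular at $v$. Since $2^{j_1}j_1d^{-7\eps}\le d^{-2\eps}$, this gives
\begin{equation}\label{eq:overlap}
\Lambda_F\ge(3/4)^{r(F)}\sum_{v\in F}\Lambda_v-d^{-2\eps}.
\end{equation}

\begin{lemma}\label{lem:exceptional}
{\rm(a)} Let $e(t):=\sum_j\binom dj\E\big[X_{F_j}(1+\Lambda_o)\one_{F_j\text{ is of type I}}\big]$. Then
\[
\int_0^\infty e\,dt\le d^{-2\eps}.
\]

{\rm(b)} For every $t$, we have $\sum_j\binom dj\PP(X_{F_j}=1,\ F_j\text{ is of type II})\le d^{-1/5}B$.
\end{lemma}
\begin{proof}
The proof is deferred to Section~\ref{sec:exceptional}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $F=F_j$. Write $X_F=X'_F+X''_F$, where $X'_F$ is the indicator that $F$ is vacant and regular. By symmetry,
\[
\E[X_Fy]\le2^{-j}\E[X'_Fy_F]+\E[X''_F\Lambda_o].
\]
If $F$ is regular, then either $y_F<-2\eps L$, or $r(F)=0$. In the latter case $y_F\le\Lambda_F-2^j\theta+d^{-2\eps}$, by~\eqref{eq:overlap}. Using $y_F\le e^{y_F}-1$, we obtain for $j\le j_1$
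\[
X'_Fy_F\le(1+2d^{-2\eps})\,p^{2^j}X_Fe^{\Lambda_F}-(1-d^{-2\eps})X_F+X''_F .
\]
For $j>j_1$ we have $X_F'=0$. We take expectations using~\eqref{eq:factor}, and substitute in~\eqref{eq:Ddot}. On faces of type II we have $\Lambda_o\le L$. Hence, by Lemma~\ref{lem:exceptional},
\begin{equation}\label{eq:key}
\dot D\le\sum_{j\le j_1}2^{-j}(b_j-a_j)+3d^{-2\eps}(A+B)+e .
\end{equation}

By Lemma~\ref{lem:early}, $\cE(t_0)<d^{-1.55\eps}$. Let $t_*\le t_1$ be the largest time such that $\cE\le d^{-1.55\eps}$ on $[t_0,t_*]$, and consider $t$ in this interval. If $2^j\theta>4L$, then $j\ge1$ and $b_j\le d\,p^{2^{j-1}}b_{j-1}\le b_{j-1}/d$. Thus these $b_j$ sum to at most $B/d$. For the other values of $j$ we have $2^j\le4L/\theta\le4Ld^\eps$, and Lemma~\ref{lem:lower} gives
\[
(b_j-a_j)_+\le3\cdot2^{3j/2}\big(6\cE+d^{-1/3}\big)\,b_j .
\]
Consequently,
\begin{equation}\label{eq:deficit}
\sum_j(b_j-a_j)_+\le d^{-0.04\eps}B,\qquad
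\sum_j2^{-j}(b_j-a_j)_+\le\Big(36\sqrt{L/\theta}\;\cE+d^{-2\eps}\Big)B .
\end{equation}
The first inequality implies that $B\le2A$. Since $\cE A=D\dot\theta$, inequality~\eqref{eq:key} becomes
\[
\dot D+\sum_{j\le j_1}2^{-j}(a_j-b_j)_+\le72\sqrt{L/\theta}\;\dot\theta\,D+11d^{-2\eps}A+e .
\]
The integral of $72\sqrt{L/\theta}\,\dot\theta$ over $[t_0,t_1]$ is at most $144\eps^{3/2}L$. By Gronwall's inequality and Lemmas~\ref{lem:early} and~\ref{lem:exceptional}(a),
\begin{equation}\label{eq:gronwall}
D(t)+\int_{t_0}^t\sum_{j\le j_1}2^{-j}(a_j-b_j)_+\,ds
\le\big(d^{-1.58\eps}+12d^{-2\eps}\big)\,d^{144\eps^{3/2}}\le d^{-1.56\eps}.
\end{equation}
Hence, $\cE(t_*)\le d^{-1.56\eps+\eps^3}<d^{-1.55\eps}$. By continuity, $t_*=t_1$.

Finally, we use~\eqref{eq:gronwall} when $2^j\le d^{1.25\eps}$, and~\eqref{eq:tail} for larger $j$, to get
\[
\int_{t_0}^{t_1}\sum_j(a_j-b_j)_+\,dt\le d^{-0.31\eps}+\PP\big(2^J>d^{1.25\eps}\big)\le2d^{-0.31\eps}.
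\]
By~\eqref{eq:deficit}, the integral of $\sum_j(b_j-a_j)_+$ over $[t_0,t_1]$ is at most $2d^{-0.04\eps}$. Adding the two bounds completes the proof.
\end{proof}

\section{Packing density}\label{sec:density}

We now evaluate the compartmental model for large $d$. Define the $1$-periodic function
\[
\Psi(x):=\frac12\sum_{j\in\mathbb Z}2^{x-j}\exp\big(-2^{x-j}\big).
\]

\begin{theorem}\label{thm:density}
As $d\to\infty$,
\begin{equation}\label{eq:density}
\E\left|\frac{M_d}{2^d}-\frac{\Psi(\log_2\ln d)}{\ln d}\right|=O\Big(\frac{\ln\ln d}{(\ln d)^2}\Big).
\end{equation}
Moreover, the dimension of the tile of a given vertex satisfies
\begin{equation}\label{eq:gumbel}
\sup_{j\ge0}\Big|\PP(J\le j)-d^{-2^{-j}}\Big|=O\Big(\frac{\ln\ln d}{\ln d}\Big).
\end{equation}
\end{theorem}
\begin{proof}
For $\theta>0$, let $j^*(\theta):=\min\{j\ge0:2^j\theta\ge L\}$ and $\varphi(\theta):=2^{-j^*(\theta)}$. We first show that
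\begin{equation}\label{eq:jstar}
\PP\big(J\ne j^*(\theta(T))\big)=O\Big(\frac{\ln L}{L}\Big),\qquad
\E\big|2^{-J}-\varphi(\theta(T))\big|=O\Big(\frac{\ln L}{L^2}\Big).
\end{equation}
By~\eqref{eq:TV}, at the cost of an error $d^{-c}$ we may assume that, given the exponential variable $\theta=\theta(T)$, the law of $J$ is $b_j/B$. At the cost of an error $L^{-3}$, we may also assume that $\theta\ge L^{-3}$. We have
\[
\frac{b_{j+1}}{b_j}=\frac{d-j}{j+1}\,e^{-2^j\theta}.
\]
Let $w:=4\ln L$. This ratio is at least $L^3$ if $2^j\theta\le L-w$, and it is at most $L^{-4}$ if $2^j\theta\ge L+w$. There is at most one $i\ge0$ with $|2^i\theta-L|<w$. If there is none, then $J=j^*(\theta)$ with probability $1-O(L^{-3})$. Otherwise, $j^*(\theta)\in\{i,i+1\}$, and $J\in\{i,i+1\}$ with probability $1-O(L^{-3})$. For a given $i$, the latter case has probability at most
\[
\pi_i:=2w\,2^{-i}\exp(-2^{-i-1}L).
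\]
Since $\sum_i\pi_i=O(w/L)$ and $\sum_i2^{-i}\pi_i=O(w/L^2)$, we obtain~\eqref{eq:jstar}.

Now $\PP(j^*(\theta(T))\le j)=\PP(\theta(T)\ge2^{-j}L)=d^{-2^{-j}}$. This proves~\eqref{eq:gumbel}. Summation by parts gives
\begin{equation}\label{eq:mean}
\E[\varphi(\theta(T))]=\sum_{j\ge0}2^{-j-1}d^{-2^{-j}}=\frac{\Psi(\log_2L)}{L}+O\Big(\frac1d\Big).
\end{equation}

It remains to prove concentration. Let $T_v$ and $J_v$ be the analogues of $T$ and $J$ for the vertex $v$. Then $M_d=\sum_v2^{-J_v}$. By~\eqref{eq:jstar} and~\eqref{eq:mean}, it suffices to show that $2^{-d}\sum_v\varphi(\theta(T_v))$ differs from its mean by $O(L^{-2})$ in expected absolute value. Let $\hat p(t)$ be the fraction of vacant vertices at time $t$. Since $\varphi$ increases from $0$ to $1$, it is an average of indicators of half-lines. Therefore, it is enough to prove that
\begin{equation}\label{eq:phat}
\sup_{t\ge0}\E|\hat p(t)-p(t)|=O(L^{-2}).
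\end{equation}

Outside $[t_0,t_1]$, this follows from $\E|\hat p-p|\le2\min(p,1-p)$. Let $t\in[t_0,t_1]$ and $\zeta:=d^{-\eps/2}$. By~\eqref{eq:Dpos} and Lemma~\ref{lem:main},
\[
\PP(X_o=1,\ y<-\zeta)\le3D/\zeta^2\le3d^{-0.55\eps}.
\]
The difference $\Delta_v:=\Lambda_o+\Lambda_v-\Lambda_{\{o,v\}}\ge0$ is the accumulated hazard of the faces that contain both $o$ and $v$. By~\eqref{eq:comp}, and by~\eqref{eq:tail} with $j=\lceil d/2\rceil$,
\[
2^{-d}\sum_v\E[\Delta_v]\le\E[2^{J-d}]\le C/d .
\]
If $\Lambda_o,\Lambda_v\ge\theta-\zeta$ and $\Delta_v\le\zeta$, then $\Lambda_{\{o,v\}}\ge2\theta-3\zeta$. Hence, by~\eqref{eq:factor},
\[
\E[\hat p^2]=2^{-d}\sum_v[S_{\{o,v\}}]\le p^2e^{3\zeta}+6d^{-0.55\eps}+\frac{C}{d\zeta}.
\]
Thus the variance of $\hat p$ is $O(\zeta)$, which proves~\eqref{eq:phat}.
\end{proof}

\begin{corollary}
We have $\gamma_{d+1}/\gamma_d\to1$, and $d^\alpha\gamma_d\to\infty$ for every $\alpha>0$. The sequence $\gamma_d\ln d$ does not converge, but
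\[
\limsup_{d\to\infty}\big|\,2\ln2\cdot\gamma_d\ln d-1\,\big|<10^{-5}.
\]
\end{corollary}
\begin{proof}
By~\eqref{eq:density}, $\gamma_d\ln d=\Psi(\log_2\ln d)+o(1)$. The function $\Psi$ is continuous, positive and periodic, which gives the first two claims. Its Fourier coefficients are
\[
\int_0^1\Psi(x)e^{-2\pi inx}\,dx=\frac{\Gamma(1-2\pi in/\ln2)}{2\ln2},
\]
where $\Gamma$ is Euler's Gamma function. Since $|\Gamma(1+is)|^2=\pi s/\sinh(\pi s)$, the numerators with $n\ne0$ are nonzero, and their moduli sum to less than $10^{-5}$. Finally, the fractional parts of $\log_2\ln d$ accumulate at every point of $[0,1]$.
\end{proof}

The logarithm has a simple explanation. When a constant fraction of the vertices is covered, a vertex lies in about $d^je^{-2^j\theta}$ vacant faces of dimension $j$. This number is largest when $2^j$ is of order $\ln d$. Hence, a typical tile has about $\ln d$ vertices, and there are about $2^d/\ln d$ tiles.

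\section{Discussion}

Our analysis has three parts.
\begin{enumerate}
\item The process is described by the linear master equations~\eqref{eq:master}. Ignoring overlaps gives an infinite system, which the product ansatz reduces to the compartmental model~\eqref{eq:compartmental}.
\item The discrete and compartmental models are compared through the integrating factor $e^{\Lambda_\Omega}$. It is random, and so its fluctuations must be controlled. A single quantity $D$ suffices for this, because the lower bound of Lemma~\ref{lem:lower} and the differential inequality~\eqref{eq:key} close on each other.
\item The compartmental model is evaluated for large $d$.
\end{enumerate}

The first part follows~\cite{FGS}, where the deviation from the infinite system is also bounded in terms of itself. The measures $\PP^F$ suppress all deposition on a chosen set. This device is familiar from exact solutions on lines and trees~\cite{Evans,PS}. Two features of the hypercube allow us to use it here. Subfaces of a vacant face are vacant, which gives Lemma~\ref{lem:geom}(b) and controls the early stage of the process. In addition, hazards add exactly over intersecting faces, which makes the weights $W_F$ of faces with disjoint directions uncorrelated.

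The exponent $c$ that our proof gives is very small, and we have not tried to optimize it. The results therefore make no numerical claim about the dimensions in which simulations were performed. In so short a range, a logarithmic decay is hard to distinguish from a small power. Our method also relies on the box being only twice as large as the cubes, and it does not decide Pal\'asti's conjecture~\cite{Palasti} on packings of the whole space.

\section{Proof of Lemma~\ref{lem:exceptional}}\label{sec:exceptional}

\begin{proof}[Proof of {\rm(a)}]
By~\eqref{eq:comp} and Lemma~\ref{lem:early}, $\E\sum_i\Gamma_{o,i}(\infty)=\E[J]\le CL$. Since $\Lambda^*$ is exponential, the probability that a given vertex ever becomes overloaded is at most $CLd^{-7\eps}$. A tile of dimension at most $j_1$ has at most $d^{4\eps}$ vertices. Hence, the expected fraction of vertices that lie in such a tile together with an overloaded vertex is at most $CLd^{-3\eps}$. By~\eqref{eq:tail}, $\PP(J>j_1)\le d^{-2.02\eps}$, because $5\ln(3/2)>2.027$.

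Thus, the event $U$ that $F^*$ is of type I at time $T$ has probability at most $2d^{-2.02\eps}$. By~\eqref{eq:comp},
\[
\int_0^\infty e\,dt=\E[(1+\Lambda^*)\one_U]\le(1+L)\PP(U)+(2+L)e^{-L}\le d^{-2\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Fix $t$ and $1\le r\le j\le j_1$, and let
\[
e_{j,r}:=\binom dj\PP\big(X_{F_j}=1,\ F_j\text{ is of type II},\ r(F_j)=r\big).
\]
There are at most $L^2$ pairs $(j,r)$, so it suffices to show that $e_{j,r}\le d^{-1/4}B$. Put
\[
m:=j-r,\qquad\lambda:=2^m\theta/L,\qquad\xi:=\big((3/2)^r\lambda-3\eps\big)L .
\]
Since $(d-i)/(i+1)\ge d^{0.9}$ for $i\le j_1$, we have
\begin{equation}\label{eq:Blower}
B\ge b_{m+n}\ge\binom dm d^{\,0.9n-2^n\lambda},\qquad0\le n\le r .
\end{equation}
By~\eqref{eq:overlap}, a face that is counted in $e_{j,r}$ satisfies $\Lambda_F\ge\xi$. Hence, by~\eqref{eq:factor},
\begin{equation}\label{eq:first}
e_{j,r}\le\binom dj e^{-\xi}\le\binom dm d^{\,r-(3/2)^r\lambda+3\eps}.
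\end{equation}

For a second bound, let $U$ be the event that $o$ is not overloaded and the directions $1,\dots,r$ are all popular at $o$. A vertex that is not overloaded has at most $d^{14\eps}$ popular directions. Therefore, by symmetry,
\begin{equation}\label{eq:U}
\binom dr\PP(U)\le d^{14\eps r}.
\end{equation}
Let $Y$ be the fraction of the $j$-dimensional faces $F\supset F_r$ that are vacant, contain no overloaded vertex, and satisfy $\Lambda_F\ge\xi$. We take a union bound over the vertex of $F_j$ and its $r$ popular directions, and then average over the remaining directions. Since $\binom dj\binom jr\le\binom dr\binom dm$, this gives
\begin{equation}\label{eq:second}
e_{j,r}\le d^{4\eps}\binom dm\binom dr\E[\one_UY].
\end{equation}
We distinguish three cases.

{\em Case 1: $((3/2)^r-1)\lambda\ge r+1$.} By~\eqref{eq:first}, and by~\eqref{eq:Blower} with $n=0$, we have $e_{j,r}\le d^{-1+3\eps}B$. In the remaining cases,
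\[
\lambda<\frac{r+1}{(3/2)^r-1}\le4 .
\]

{\em Case 2: $r\ge20$.} The last display implies that $\lambda\le2^{-r/4}$. We use~\eqref{eq:Blower} with $n=\lfloor r/4\rfloor\ge r/5$, so that $2^n\lambda\le1$. By~\eqref{eq:U},~\eqref{eq:second} and $Y\le1$,
\[
e_{j,r}\le d^{\,4\eps+14\eps r+1-0.18r}B\le d^{-1}B .
\]

{\em Case 3: $r<20$.} We estimate $\E[Y^{100}]$. Choose $100$ faces $G_1,\dots,G_{100}\supset F_r$ of dimension $j$, independently and uniformly. With probability at least $1-C(L^2/d)^{500}$, every two of them share fewer than $500$ directions besides those of $F_r$. Fix such a choice. If all these faces are counted in $Y$, then by inclusion--exclusion and Lemma~\ref{lem:geom}(a),
\[
\Lambda_{G_1\cup\dots\cup G_{100}}\ge\sum_i\Lambda_{G_i}-\sum_{i<l}\Lambda_{G_i\cap G_l}\ge100\,\xi-C\eps L,
\]
because each intersection has at most $2^{520}$ vertices, none of them overloaded. By~\eqref{eq:factor}, this event has probability at most $d^{C\eps}e^{-100\xi}$. Hence,
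\[
\E[Y^{100}]^{1/100}\le d^{\,C\eps-1.5\lambda}+d^{-4.9}.
\]
By H\"older's inequality,~\eqref{eq:U} and~\eqref{eq:second},
\[
e_{j,r}\le\binom dm d^{\,0.19+C\eps}\big(d^{-1.5\lambda}+d^{-4.9}\big).
\]
The geometric mean of~\eqref{eq:Blower} for $n=0$ and $n=1$ gives $B\ge\binom dm d^{\,0.45-1.5\lambda}$. The case $n=0$ alone gives $B\ge\binom dm d^{-4}$. Therefore, $e_{j,r}\le2d^{-0.26+C\eps}B\le d^{-1/4}B$, since $\eps$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.~Bennett and T.~Bohman, {\em A natural barrier in random greedy hypergraph matching}, Combin. Probab. Comput. 28 (2019), 816--825.

\bibitem{DIP} N.~Dolbilin, Y.~Itoh and A.~Poyarkov, {\em On random tilings and packings of space by cubes}, Proceedings of the COE Workshop on Sphere Packings, Kyushu University, 2005, 70--79.

\bibitem{DI} M.~Dutour Sikiri\'c and Y.~Itoh, {\em Random Sequential Packing of Cubes}, World Scientific, 2011.

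\bibitem{Evans} J.~W.~Evans, {\em Random and cooperative sequential adsorption}, Rev. Mod. Phys. 65 (1993), 1281--1329.

\bibitem{FGS} G.~Fibich, A.~Golan and S.~Schochet, {\em Compartmental limit of discrete Bass models on networks}, arXiv:2210.04011.

\bibitem{Flory} P.~J.~Flory, {\em Intramolecular reaction between neighboring substituents of vinyl polymers}, J. Amer. Chem. Soc. 61 (1939), 1518--1521.

\bibitem{Harris} T.~E.~Harris, {\em A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{IS} Y.~Itoh and H.~Solomon, {\em Random sequential coding by Hamming distance}, J. Appl. Probab. 23 (1986), 688--695.

\bibitem{IU} Y.~Itoh and S.~Ueda, {\em On packing density by a discrete random sequential packing of cubes in a space of $n$ dimension} (in Japanese), Proc. Inst. Statist. Math. 31 (1983), 65--69.

\bibitem{JK} F.~Joos and M.~K\"uhn, {\em The hypergraph removal process}, arXiv:2412.15039.

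\bibitem{Keevash} P.~Keevash, {\em The terminal leave in random greedy hypergraph matching}, arXiv:2610.20414.

\bibitem{Palasti} I.~Pal\'asti, {\em On some random space filling problems}, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 353--360.

\bibitem{PS} M.~D.~Penrose and A.~Sudbury, {\em Exact and approximate results for deposition and annihilation processes on graphs}, Ann. Appl. Probab. 15 (2005), 853--889.

\bibitem{Poyarkov} A.~P.~Poyarkov, {\em Random packings by cubes}, J. Math. Sci. 146 (2007), 5577--5583.

\bibitem{Renyi} A.~R\'enyi, {\em On a one-dimensional problem concerning random space-filling}, Publ. Math. Inst. Hungar. Acad. Sci. 3 (1958), 109--127.

\end{thebibliography}

\end{document}
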